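\documentclass[10pt, a4paper]{article}

\usepackage{amsthm,amsmath,amssymb,a4wide}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{pr}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Jac}{\mathrm{Jac}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\Ver}{\mathrm{Ver}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\OO}{\mathcal O}

\title{Large Galois images for Jacobian varieties\\ without auxiliary primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For every $g\geq 2$ and every prime $\ell$ outside an explicit finite set, we construct a congruence condition at the single prime $\ell$ which forces the $\ell$-adic Galois representation of a genus $g$ hyperelliptic Jacobian over $\Q$ to have image $\GSp_{2g}(\Z_\ell)$. In genus $3$ a congruence modulo $\ell^2$ is enough, for all but eighteen primes $\ell$. We also show that, in the two-prime theorem of Arias-de-Reyna, Armana, Karemaker, Rebolledo, Thomas and Vila, the bound $1.82\ell^2$ on the larger auxiliary prime can be replaced by $O((\log\ell)^8)$. This last estimate uses a recent zero-free half-plane for Hecke $L$-functions.
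\end{abstract}

\section*{Introduction}

Let $C$ be a curve of genus $g$ over $\Q$, with Jacobian $J$, and let $\ell$ be a prime number. The group $G_\Q=\mathrm{Gal}(\overline\Q/\Q)$ acts on the Tate module of $J$ and on $J[\ell]$ through representations
$$\rho_{J,\ell}\colon G_\Q\longrightarrow\GSp_{2g}(\Z_\ell),\qquad \overline\rho_{J,\ell}\colon G_\Q\longrightarrow\GSp_{2g}(\F_\ell).$$
This paper asks how little one has to know about an equation of $C$ to be sure that they are surjective.

The usual way to obtain surjectivity is to prescribe the reduction of $C$ at several auxiliary primes, so that inertia and Frobenius elements at these primes generate a large group. See \cite{AV} for genus $2$ and \cite{AK} for a general formulation. In genus $3$, Arias-de-Reyna, Armana, Karemaker, Rebolledo, Thomas and Vila showed that two primes suffice. As in their paper, call $f(x,y)$ of \emph{quartic type} if it has total degree $4$, and of \emph{$3$-hyperelliptic type} if it is $y^2$ minus a polynomial in $x$ of degree $7$ or $8$. Given $\ell\geq13$ and distinct odd primes $p,q\neq\ell$ with $q>1.82\ell^2$, their main theorem \cite[Theorem 0.1]{AAKRTV} provides a class modulo $p^3q$ of polynomials of one of these types, all of whose members have surjective $\overline\rho_{J,\ell}$.

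Two primes are the least that such an argument can use, because a decomposition group is solvable. Our main result is that one prime is nevertheless enough, in every genus, if that prime is $\ell$ itself. Put
$$N_g=\mathrm{lcm}\{m\geq1:\varphi(m)\leq2g\},$$
where $\varphi$ is Euler's function. Thus $N_2=120$ and $N_3=2520$.

\begin{thm}\label{thm:main}
Let $g\geq2$ and let $\ell$ be a prime number such that $\ell-1$ does not divide $N_g$. There is a monic polynomial $f_\ell\in\Z[x]$ of degree $2g+2$ with the following property. For every $f\in\Z[x]$ of degree $2g+2$ such that
$$f\equiv f_\ell\pmod{\ell^{g^2}},$$
the curve $y^2=f(x)$ has genus $g$, and its Jacobian $J$ satisfies $\rho_{J,\ell}(G_\Q)=\GSp_{2g}(\Z_\ell)$.
\end{thm}

Nothing is assumed at the other primes, not even semistability. The polynomial $f_\ell$ is written down in Definition~\ref{def:F} in terms of two elliptic curves over $\F_\ell$. In genus $3$, a second construction gives a smaller modulus and fewer exceptions.

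\begin{thm}\label{thm:three}
Let $\ell$ be a prime number such that $\ell-1$ does not divide $1260$, that is,
$$\ell\notin\{2,3,5,7,11,13,19,29,31,37,43,61,71,127,181,211,421,631\}.$$
There is $f_\ell\in\Z[x,y]$, of quartic or $3$-hyperelliptic type, such that every $f\in\Z[x,y]$ of the same type with $f\equiv f_\ell\pmod{\ell^2}$ defines a genus $3$ curve with good reduction at $\ell$ and $\rho_{J,\ell}(G_\Q)=\GSp_6(\Z_\ell)$.
\end{thm}

The global argument behind these results also sharpens the theorem of \cite{AAKRTV} in its original form. Let $\mathfrak f(\ell)$ be the least conductor of a cyclic cubic field in which $\ell$ is inert. For instance, $\mathfrak f(\ell)\leq9$ unless $\ell\equiv\pm1$ both modulo $7$ and modulo $9$.

\begin{thm}\label{thm:two}
There is an absolute constant $c_0$ with the following property. Let $\ell\geq5$ be a prime number and let $p,q\neq\ell$ be distinct odd primes with $q>c_0\,\mathfrak f(\ell)$. Then there are $f_p,f_q\in\Z[x,y]$ of the same type, quartic or $3$-hyperelliptic, such that every $f\in\Z[x,y]$ of that type with
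$$f\equiv f_q\pmod q\qquad\text{and}\qquad f\equiv f_p\pmod{p^2}$$
defines a genus $3$ curve with $\overline\rho_{J,\ell}(G_\Q)=\GSp_6(\F_\ell)$. Moreover, $\mathfrak f(\ell)=O((\log\ell)^8)$.
\end{thm}

The last sentence is deduced from the zero-free half-plane of the preprint \cite{OAI}, which is used nowhere else.

\bigskip

The proof of Theorem~\ref{thm:main} has a local half and a global half. Locally, we make $C$ degenerate over a tame extension of $\Q_\ell$ to a tree of elliptic curves, one ordinary and the others supersingular. The nodes are smoothed so that the image of wild inertia contains the unipotent radical of the stabiliser of a line in $J[\ell]$. The global image is then either everything or reducible. Globally, the determinant of a $G_\Q$-stable subspace is a power of the cyclotomic character times a character of order dividing $N_g$. We choose the trace of Frobenius of the ordinary curve so as to violate this. Most of the work lies in preventing the supersingular curves from disturbing the determinant.

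Section~\ref{sec:prelim} contains the preliminaries. In Section~\ref{sec:local} we define $f_\ell$, and compute the stable model and the Cartier operator to first order. In Section~\ref{sec:galois} we deduce the local Galois action from the formal group. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, and Theorems~\ref{thm:three} and~\ref{thm:two} in Section~\ref{sec:three}.

Some primes must be excluded from Theorem~\ref{thm:main}, since a hyperelliptic curve of genus $g\geq3$ never has surjective $\overline\rho_{J,2}$. We do not know whether the statement holds for the odd primes with $(\ell-1)\mid N_g$. For $g=1$ this divisibility singles out $2,3,5,7,13$, which are exactly the primes for which $X_0(\ell)$ has genus zero. Nor do we know whether the bound on $q$ in Theorem~\ref{thm:two} can be dropped.

\medskip

As in \cite{AAKRTV}, our conditions depend on $\ell$. Other work treats all $\ell$ at once, at the price of information at every prime or of a non-explicit exceptional set. Zywina \cite{Zywina} and Anni, Lemos and Siksek \cite{ALS} give individual curves of genus $3$, building on Hall \cite{Hall}. Anni and Dokchitser \cite{AD} treat hyperelliptic curves whose genus satisfies a Goldbach-type hypothesis; they impose congruences at several primes and exclude triple roots of $f$ modulo all the others. Landesman, Swaminathan, Tao and Xu \cite{LSTX} prove maximality for a density one subset of a rational family. We know of no earlier surjectivity criterion in genus $g\geq2$ that involves a single prime. The study of determinant characters is due to Serre \cite{Serre72} and Mazur \cite{Mazur} for elliptic curves, and to Larson and Vaintrob \cite{LV} in general. Reading the action of inertia from valuations in the formal group follows \cite[\S1]{Serre72}; in \cite{AV} supersingular reduction at $\ell$ serves the opposite purpose of making this action tame.

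\section{Preliminaries}\label{sec:prelim}

Throughout, $\ell\geq5$ and $\chi$ is the mod $\ell$ cyclotomic character. If the image of $\overline\rho_{J,\ell}$ contains $\Sp_{2g}(\F_\ell)$, then $\rho_{J,\ell}$ is surjective. Indeed, no proper closed subgroup of $\Sp_{2g}(\Z_\ell)$ maps onto $\Sp_{2g}(\F_\ell)$ \cite[Lemme 1]{SerreV}. This applies to the closed commutator subgroup of the image, and the multiplier of $\rho_{J,\ell}$ is onto $\Z_\ell^\times$. So we only need to work modulo $\ell$.

\subsection{Determinant characters}

\begin{lm}\label{lm:det}
Let $A/\Q$ be an abelian variety of dimension $g$ and let $U\subset A[\ell]$ be a $G_\Q$-stable subspace. Then $\det U=\chi^j\psi$, where $j\in\Z$, the character $\psi$ is unramified at $\ell$, and $\psi^{N_g}=1$.
\end{lm}

\begin{proof}
By the Kronecker--Weber theorem we can choose $j$ so that $\psi$ is unramified at $\ell$. Let $\tau$ be an inertia element at a prime other than $\ell$. Its characteristic polynomial on $T_\ell A$ has integer coefficients, and its roots are roots of unity \cite[Exp.~IX, 3.5, 3.6, 4.3]{SGA7}. Their orders $m$ satisfy $\varphi(m)\leq2g$, so $\psi(\tau)^{N_g}=1$. Thus $\psi^{N_g}$ is unramified at every prime, hence trivial.
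\end{proof}

\subsection{Subgroups of the symplectic group}

Let $V$ be a symplectic $\F_\ell$-space of dimension at least $4$ and let $W\subset V$ be a line. Denote by $H_W\subset\Sp(V)$ the group of elements acting trivially on $W$, $W^\perp/W$ and $V/W^\perp$. It is a Heisenberg group: the homomorphism
$$H_W\longrightarrow\Hom(W^\perp/W,W),\qquad u\longmapsto(u-1)|_{W^\perp}$$
is onto, and its kernel, the group of transvections along $W$, is both the centre and the commutator subgroup. Hence no proper subgroup of $H_W$ maps onto $\Hom(W^\perp/W,W)$. Also, $H_W$ is transitive on $v+W^\perp$ for each $v\notin W^\perp$.

\begin{lm}\label{lm:heis}
Let $P\subset\Sp(V)$ be an $\ell$-group whose fixed vectors in $W^\perp$ are exactly those of $W$. Suppose that $P$ is normalised by some $s\in\GSp(V)$ which stabilises $W$ and acts on $W$, $W^\perp/W$, $V/W^\perp$ by scalars $z^2,z,1$, with $z^2\neq1$. Then $P\supset H_W$.
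\end{lm}

\begin{proof}
Replacing $s$ by $s^{\ell^i}$ for large $i$, we may assume that it is semisimple. Then $W^\perp=W\oplus V_1$, where $V_1$ is the $z$-eigenspace. For $u\in P$ and $v\in V_1$ write $uv=m_uv+\lambda_u(v)$, with $m_uv\in V_1$ and $\lambda_u(v)\in W$. We find
$$u^{-1}sus^{-1}v=v+(z-1)\lambda_u(v).$$
This commutator lies in $P\cap H_W$. So the image $\Lambda\subset\Hom(V_1,W)$ of $P\cap H_W$ contains every $\lambda_u$. Let $V_2\subset V_1$ be the common kernel of the elements of $\Lambda$. It is killed by each $\lambda_u$, and it is stable under each $m_u$ because $P\cap H_W$ is normal in $P$. Thus $V_2$ is $P$-stable. It has no non-zero fixed vector and $P$ is an $\ell$-group, so $V_2=0$. Hence $\Lambda=\Hom(V_1,W)$.
\end{proof}

\begin{lm}\label{lm:group}
A subgroup $G\subset\GSp(V)$ containing $H_W$ either contains $\Sp(V)$ or stabilises a subspace $U$ with $W\subset U\subset W^\perp$.
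\end{lm}

\begin{proof}
A stable subspace which is not contained in $W^\perp$ contains a coset $v+W^\perp$ with $v\notin W^\perp$, so it is $V$. If $U\neq0,V$ is stable, we apply this to $U$ and to $U^\perp$ and get $W\subset U\subset W^\perp$.

Suppose that $G$ is irreducible. The orbit $\Omega$ of $W$ then contains a line not orthogonal to $W$, hence all such lines. By conjugation, $\Omega$ contains every line which is not orthogonal to some member of $\Omega$. Given any line $W''$, there is a line orthogonal neither to $W$ nor to $W''$, so $W''\in\Omega$. Therefore $G$ contains all transvections, and these generate $\Sp(V)$.
\end{proof}

\subsection{Two elliptic curves and a tridiagonal matrix}

From here to the end of Section~\ref{sec:main} we fix $g\geq2$ and $\ell$ with $(\ell-1)\nmid N_g$. Then $\varphi(\ell-1)>2g$, so $\ell>4g$. Put $\nu=(\ell-1)/2$ and $k=\F_{\ell^2}$. For a vector or matrix $M$, we write $M^{(\ell)}$ for its entrywise $\ell$-th power.

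\begin{lm}\label{lm:ord}
There is a monic separable quartic $\overline Q\in\F_\ell[x]$, with exactly two roots in $\F_\ell$, such that the trace of Frobenius $\alpha$ of the genus one curve $Y^2=\overline Q(x)$ satisfies $\alpha^{N_g}\not\equiv0,1\pmod\ell$.
\end{lm}

\begin{proof}
By the pigeonhole principle, every element of $\F_\ell^\times$ is of the form $\pm2i/2j$ with $0<i,j<\sqrt\ell$. The $N_g$-th roots of unity form a proper subgroup containing $-1$. So some even integer $\alpha_0$ with $0<\alpha_0<2\sqrt\ell$ lies outside it. There is an ordinary elliptic curve over $\F_\ell$ of trace $\alpha_0$ whose endomorphism ring is generated by Frobenius \cite[Theorems 4.1, 4.2]{Waterhouse}. It has an even number of rational points, and $(\Frob-1)/2$ is not an endomorphism. So exactly two of its four $2$-torsion points are rational. Moving the branch points away from $\infty$, and twisting if necessary, gives $\overline Q$ with $\alpha=\pm\alpha_0$.
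\end{proof}

We also fix a supersingular elliptic curve over $\F_\ell$. It has $\ell+1$ points, hence a rational point of order $2$, so it is birational to
$$Z^2=S(X),\qquad S(X)=X+h+cX^{-1},\qquad c(h^2-4c)\neq0.$$
Write $S^\nu=\sum s_iX^i$. The Hasse invariant $s_0$ vanishes.

\begin{lm}\label{lm:ss}
We have $s_1s_{-1}\neq0$.
\end{lm}

\begin{proof}
The identity $S\cdot(S^\nu)'=\nu S'S^\nu$ gives
$$(i-1-\nu)s_{i-1}+his_i+c(i+1+\nu)s_{i+1}=0.$$
For $i=0$ this says $s_{-1}=cs_1$. If $s_1=0$, the cases $1\leq i<\nu$ give $s_\nu=0$, whereas $s_\nu=1$.
\end{proof}

\begin{lm}\label{lm:tri}
Let $n$ be even with $2\leq n<\ell$, and put
$$b_j=\frac{j(j-n)}{(2j-n)^2-1}\in\F_\ell^\times\qquad(1\leq j<n).$$
Let $M$ be a tridiagonal $n\times n$ matrix over $k$ with zero diagonal. If $M_{j,j+1}M_{j+1,j}=\mu b_j$ for all $j$, then its characteristic polynomial is $(X^2-\mu)^{n/2}$.
\end{lm}

\begin{proof}
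By scaling over $\overline k$ we may take $\mu=1$. The characteristic polynomial is $p_n$, where $p_0=1$, $p_1=X$ and $p_{j+1}=Xp_j-b_jp_{j-1}$. Over $\Q$, this is the recurrence of the monic ultraspherical polynomials with parameter $\lambda=(1-n)/2$. By \cite[\S4.7]{Szego}, the coefficient of $X^{n-2i}$ in $p_n$ is
$$\frac{(-1)^i\,n!}{4^i\,i!\,(n-2i)!\,(n+\lambda-1)\cdots(n+\lambda-i)}=(-1)^i\binom{n/2}{i}.$$
The $b_j$ are $\ell$-adic units, so the identity can be reduced modulo $\ell$.
\end{proof}

\section{Local conditions at $\ell$}\label{sec:local}

Let $\Z_{\ell^2}$ be the unramified quadratic extension of $\Z_\ell$. Put $\OO=\Z_{\ell^2}[\pi]$ with $\pi^2=-\ell$, and let $K$ be its fraction field. We normalise the valuation by $\val(\pi)=1$. Note that $\OO/\ell=k[\pi]/(\pi^2)$.

Lift $h,c$ to integers, and lift $\overline Q$ to a monic quartic $Q\in\Z[x]$. Number the roots of $Q$ so that $e_1,e_2\in\Z_\ell$, while $e_3,e_4\in\Z_{\ell^2}$ are conjugate. Define non-negative integers $n_1,\dots,n_4$ with sum $g-1$ by requiring that $n_2\in\{0,1\}$, that $n_1$ and $n_3=n_4$ be even, and that
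$$n_3=0\ \text{ if }\ell\equiv1\pmod4,\qquad n_1\in\{0,2\}\ \text{ if }\ell\equiv3\pmod4.$$
Consider the tree with a central vertex $o$ and four arms, some of them possibly empty. Arm $a$ consists of the consecutive vertices $(a,1),\dots,(a,n_a)$, and we set $(a,0)=o$. The tree has $g$ vertices.

\begin{defn}\label{def:F}
Let $r_{a,j}\in\Z_{\ell^2}^\times$, for $1\leq j\leq n_a$, be such that $r_{1,j},r_{2,j}\in\Z_\ell$ and $r_{4,j}$ is the conjugate of $r_{3,j}$. Put
$$F(x)=\prod_{a=1}^4\Bigl((x-e_a)\prod_{j=1}^{n_a}\bigl((x-e_a)^2+h\,r_{a,j}\pi^{2j}(x-e_a)+c\,r_{a,j}^2\pi^{4j}\bigr)\Bigr)\in\Z_\ell[x].$$
With the $r_{a,j}$ of Proposition~\ref{pr:choice} below, $f_\ell$ is any monic polynomial in $\Z[x]$ congruent to $F$ modulo $\ell^{g^2}$.
\end{defn}

Let $f\in\Z_\ell[x]$ have degree $2g+2$ and satisfy $f\equiv F\pmod{\ell^{g^2}}$. Let $C$ be the curve $y^2=f(x)$. Put $\Delta=\prod_a(x-e_a)^{n_a}$ and $Y=y/\Delta$. We attach a chart of $C$ to each vertex. The chart at $o$ is $Y^2=G_o$, where $G_o=f/\Delta^2\in\OO[x,1/Q]$. For $w=(a,j)$ we substitute
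\begin{equation}\label{eq:subst}
x=e_a+\pi^{2j}X,\qquad Y=\pi^{2j-j^2}X^{1-j}Z.
\end{equation}
The chart at $w$ is $Z^2=G_w$, where $G_w=\pi^{2j^2-4j}X^{2j-2}f/\Delta^2$, over the ring obtained from $\OO[X]$ by inverting $X$ and the $x-e_b$ for $b\neq a$.

\begin{lm}\label{lm:charts}
Each $G_w$ lies in the ring of its chart. Modulo $\ell$ we have $G_o\equiv Q$, and for $w=(a,j)$
$$G_w\equiv\gamma_w\,S(X/r_w),\qquad\text{where}\quad\gamma_w=Q'(e_a)\,r_{a,j}\prod_{1\leq i<j}c\,r_{a,i}^2.$$
\end{lm}

\begin{proof}
The claim on $G_o$ holds because $f\equiv Q\Delta^2\pmod\ell$. Let $w=(a,j)$, and suppose first that $f=F$. An arm $b\neq a$ contributes to $F/\Delta^2$ a factor congruent to $e_a-e_b$ modulo $\ell$. The linear factor of arm $a$ is $\pi^{2j}X$. Its $i$-th quadratic factor, divided by $(x-e_a)^2$, is congruent to $1$ modulo $\ell$ if $i>j$. It equals $(r_w/X)S(X/r_w)$ if $i=j$. If $i<j$, it is $c\,r_{a,i}^2\pi^{4(i-j)}X^{-2}$ times a polynomial congruent to $1$ modulo $\ell$. Multiplying these gives the formula.

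Replacing $F$ by $f$ changes $G_w$ by a multiple of $\pi^d$, where
$$d=2g^2+2j^2-4j-4jn_a\geq2(n_a+1-j)^2\geq2.\qedhere$$
\end{proof}

So the charts are smooth over $\OO$, and the special fibre of the chart at $w$ is open in an elliptic curve $E_w/k$. The curve $E_o$ is ordinary. For $w\neq o$, the curve $E_w$ is the twist by $\gamma_w$ of our supersingular curve. Its Frobenius endomorphism over $k$ is therefore $\varepsilon_w\ell$, where
$$\varepsilon_w\equiv-\gamma_w^{(\ell^2-1)/2},\qquad\varepsilon_w\in\{\pm1\}.$$

\begin{pr}\label{pr:model}
The curve $C$ has genus $g$, and its Jacobian extends to an abelian scheme $\mathcal J/\OO$ with special fibre $\prod_wE_w$. The forms
$$\omega_{(a,i)}=\frac{\pi^{i^2}}{(x-e_a)^i}\,\frac{dx}Y\qquad(0\leq i\leq n_a),$$
one for each vertex, are a basis of the invariant differentials of $\mathcal J$. Modulo $\pi$, the form $\omega_w$ is pulled back from $E_w$.
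\end{pr}

\begin{proof}
By Lemma~\ref{lm:charts}, the polynomial $f(e_a+\pi^{2j}X)$ is an even power of $\pi$ times a polynomial whose reduction is a non-zero constant multiple of $X^{2(n_a-j)+1}(X^2+hr_wX+cr_w^2)$. So, among the $2n_a+1$ roots of $f$ reducing to $e_a$, there are two distinct ones with $\val(x-e_a)=2j$ for each $1\leq j\leq n_a$, and one which is closer to $e_a$. In particular $f$ is separable.

We now apply the usual construction of the stable model from the clusters of roots (cf.~\cite{DDMM}). The coordinates of the charts define a semistable model of $\mathbb P^1$ whose dual graph is our tree. Let $\mathcal C$ be its normalisation in $C_K$. The roots of $f$ specialise to distinct smooth points. At a node the model of $\mathbb P^1$ has an equation $st=\pi^2$, where $s$ is the coordinate on the component nearer to $o$, and $f$ is $s$ times a unit times a square. Above it, $\mathcal C$ has a single point, with \'etale local equation $s't'=\pi$. Thus $\mathcal C$ is regular and semistable, and its special fibre is the tree of the curves $E_w$. Hence $\mathcal J=\mathrm{Pic}^0_{\mathcal C/\OO}$ is an abelian scheme with special fibre $\prod E_w$ \cite[\S9.2, Example 8, and \S9.4]{BLR}. Its invariant differentials are the sections of the dualising sheaf of $\mathcal C$.

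Since $\deg\Delta=g-1$, the $\omega_u$ are regular on $C_K$. On the chart at $o$, the $\omega_u$ with $u\neq o$ are divisible by $\pi$. On the chart at $(a,j)$, the substitution \eqref{eq:subst} gives
\begin{equation}\label{eq:forms}
\omega_{(a,i)}=\pi^{(i-j)^2}X^{j-i}\,\frac{dX}{XZ},\qquad\omega_{(b,i)}\equiv0\pmod{\pi^2}\quad(b\neq a,\ i\geq1).
\end{equation}
So each $\omega_u$ is regular on $\mathcal C$, and its reduction is non-zero on $E_u$ and zero on the other components. The remaining assertions follow.
\end{proof}

Let $\Ver$ be the Verschiebung of $\mathcal J$ over $\OO/\ell$, and write $\Ver^*\omega_u=\sum_wA_{uw}\,\omega_w^{(\ell)}$. Modulo $\pi$, the only non-zero entry of $A$ is the Hasse invariant $A_{oo}\equiv\alpha$. Let $T$ be the coefficient of $\pi$ in $A$. It is a matrix over $k$.

\begin{pr}\label{pr:cartier}
Let $w=(a,j)$ with $j\geq1$. Then
$$T_{(a,j-1),w}=s_{-1}\gamma_w^\nu r_w,\qquad T_{(a,j+1),w}=s_1\gamma_w^\nu r_w^{-1}\quad(\text{if }j<n_a).$$
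These entries are non-zero, and all other entries of the column $w$ vanish.
\end{pr}

\begin{proof}
On invariant forms $\Ver^*$ is the relative Cartier operator, which commutes with pull-back along an Abel--Jacobi map. We may therefore compute on the chart at $w$ over $\OO/\ell$. There $\omega_{u}^{(\ell)}=0$ for $u\neq w$, because $\pi^\ell=0$. So the Cartier operator sends $\omega_u$ to $A_{uw}\omega_w^{(\ell)}$.

By \eqref{eq:forms}, only $u=(a,i)$ with $|i-j|\leq1$ can contribute. In that case
$$\omega_u=\pi^{(i-j)^2}\,Z^{-\ell}\,X^{j-i}\gamma_w^\nu S(X/r_w)^\nu\,\frac{dX}X.$$
The Cartier operator kills $X^m\,dX/X$ when $\ell\nmid m$, and the exponents occurring here satisfy $|m|\leq\nu+1<\ell$. Only the constant term survives, and $A_{uw}=\pi^{(i-j)^2}\gamma_w^\nu s_{i-j}r_w^{j-i}$. We conclude by $s_0=0$ and Lemma~\ref{lm:ss}.
\end{proof}

Let $T_a$ be the block of $T$ indexed by $(a,1),\dots,(a,n_a)$. It is tridiagonal with zero diagonal. Put
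$$D_a=\mathrm{diag}(\varepsilon_{(a,j)})_j,\qquad M_a=T_aT_a^{(\ell)}.$$
The matrix $M_a$ is the direct sum of two blocks, indexed by the odd and by the even $j$. We call the non-empty arms among $1,3,4$ the \emph{long} arms.

\begin{pr}\label{pr:choice}
The $r_{a,j}$ can be chosen so that, for each long arm $a$:
\begin{enumerate}
\item $D_aT_aD_a=\pm T_a$;
\item the odd block of $M_a$ has a single eigenvalue $\mu_a$, and the even block has the single eigenvalue $\mu_a^\ell$;
\item $\mu_a^4=1$, and different long arms have different $\mu_a$.
\end{enumerate}
\end{pr}

\begin{proof}
Take $r_{a,1}=1$ on every non-empty arm. Fix a long arm and drop it from the notation. Put $B_j=T_{j,j+1}T_{j+1,j}^\ell$ and $\beta=c^\nu s_1s_{-1}\in\F_\ell^\times$. Since $\gamma_{j+1}=c\,r_jr_{j+1}\gamma_j$, Proposition~\ref{pr:cartier} gives, in $k$,
\begin{equation}\label{eq:B}
B_j=-\varepsilon_j\,\beta\,(r_{j+1}/r_j)^{(\ell+1)/2},\qquad\varepsilon_j\varepsilon_{j+1}=(r_{j+1}/r_j)^{(\ell^2-1)/2}=B_j^{\ell-1}.
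\end{equation}
The sign $\varepsilon_j$ depends only on $r_1,\dots,r_j$. Let $b_j$ be as in Lemma~\ref{lm:tri}, for $n=n_a$. We choose $r_2,r_3,\dots$ in turn so that
\begin{equation}\label{eq:target}
B_j=\mu b_j\quad(j\text{ odd}),\qquad B_j=\mu^\ell b_j\quad(j\text{ even}).
\end{equation}
\begin{itemize}
\item If $\ell\equiv1\pmod4$, only arm $1$ can be long. The map $r\mapsto r^{(\ell+1)/2}$ permutes $\F_\ell^\times$, so we can solve \eqref{eq:target} with $\mu_1=1$.
\item If $\ell\equiv3\pmod4$, the image of this map on $\F_\ell^\times$ is the group of squares. If arm $1$ is long it has length $2$, and the single equation \eqref{eq:target} is solvable for one of $\mu_1=\pm1$. On $k^\times$ the image is the subgroup of order $2(\ell-1)$, which contains $\sqrt{-1}\,\F_\ell^\times$. So we can take $\mu_3=\sqrt{-1}$. The conjugate arm then has $\mu_4=-\sqrt{-1}$.
\end{itemize}
This proves 3. By \eqref{eq:B}, the sign $\varepsilon_j\varepsilon_{j+1}=\mu^{\ell-1}$ is independent of $j$, which proves 1.

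For 2, let $\widetilde T$ be obtained from $T_a$ by raising the entries of its even rows to the $\ell$-th power. By \eqref{eq:target}, $\widetilde T_{j,j+1}\widetilde T_{j+1,j}=\mu b_j$ for all $j$. So $\widetilde T^2-\mu$ is nilpotent, by Lemma~\ref{lm:tri}. The odd block of $M_a$ is that of $\widetilde T^2$, and its even block is the conjugate of that of $\widetilde T^2$.
\end{proof}

\section{The Galois action at $\ell$}\label{sec:galois}

We keep the choices of Proposition~\ref{pr:choice} and put $V=\Jac(C)[\ell]$. The aim of this section is the following statement.

\begin{thm}\label{thm:local}
There is a $G_K$-stable line $W\subset V$ such that:
\begin{enumerate}
\item the image of wild inertia in $\Sp(V)$ contains $H_W$;
\item some lift $\sigma\in G_K$ of the arithmetic Frobenius of $k$ has $\chi(\sigma)=1$, acts on $W$ by $\alpha^{-2}$, and has only fourth roots of unity as eigenvalues on $W^\perp/W$.
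\end{enumerate}
\end{thm}

Let $V^0\subset V$ be the kernel of reduction. The special fibre of $\mathcal J$ has $\ell$-rank one, so $V^0$ is a hyperplane, and inertia acts trivially on $V/V^0$. We define $W=(V^0)^\perp$, so that $W\subset V^0=W^\perp$.

\subsection{The formal group}

Choose coordinates $X_u$ on the formal group of $\mathcal J$ such that $dX_u=\omega_u$ at the origin and $X_u$ modulo $\pi$ comes from $E_u$. Replace $X_u$ by $(\ell-1)^{-1}\sum\zeta^{-1}[\zeta]^*X_u$, where $\zeta$ runs over the $(\ell-1)$-th roots of unity in $\Z_\ell$. Both properties are preserved, and now $[\zeta](X)=\zeta X$. Consequently all monomials in $[\ell](X)$ have degree $\equiv1\pmod{\ell-1}$.

Modulo $\ell$ we have $[\ell](X)=\Ver(X^{(\ell)})$. The series $\Ver$ has linear part $A$, and by what precedes its other terms have degree at least $\ell$. Lift the entries of $T$ to $\Z_{\ell^2}$, lifting $0$ to $0$. Then
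\begin{equation}\label{eq:formal}
[\ell]_u(X)=\Phi_u(X_u^\ell)+\pi\sum_wT_{uw}X_w^\ell-\pi^2X_u+\pi R_u(X)+\pi^2R'_u(X).
\end{equation}
Here $R_u$ and $R_u'$ have coefficients in $\OO$, and only have terms of degree at least $\ell^2$ and at least $2$ respectively. The series $\Phi_u$ has coefficients in $\Z_{\ell^2}$ and lifts the Verschiebung of $E_u$. We have $\Phi_o(t)=\alpha t+\cdots$, and $\Phi_u(t)=\varepsilon_ut^\ell$ for $u\neq o$. The points of $V^0$ are the zeros $x=(x_u)$ of \eqref{eq:formal} with coordinates of positive valuation. We refer to the equation $[\ell]_u(x)=0$ as \emph{row $u$}.

Fix a compatible system of rational powers of $\pi$. For $0\neq x\in V^0$, put $m=m(x)=\min_u\val(x_u)$. The \emph{leading vector} $\xi\in\overline k^{\,g}$ of $x$ is the reduction of $x/\pi^m$. We write $\xi_a$ for its part indexed by arm $a$.

\begin{lm}\label{lm:slopes}
One of the following holds.
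\begin{enumerate}
\item[(a)] $m=2/(\ell-1)$, the vector $\xi$ is supported at $o$, and $\alpha\xi_o^\ell=\xi_o$.
\item[(b)] $m=1/(\ell-1)$, the vector $\xi$ is supported on the long arms, and $\xi_a^{(\ell^2)}=M_a^{-1}\xi_a$ on each.
\item[(c)] $m=2/(\ell^2-1)$, the vector $\xi$ is supported at $(2,1)$, and $\xi^{(\ell^2)}=\pm\xi$.
\item[(d)] $m=1/(\ell^2-\ell)$, the vector $\xi$ is supported on the long arms, and $\xi_a^{(\ell^2)}=\pm M_a\xi_a$ on each.
\end{enumerate}
The signs do not depend on $x$.
\end{lm}

\begin{proof}
Suppose that $m>1/(\ell-1)$. Then $1+\ell m$ and $\ell^2m$ both exceed $2+m$. In a row $u\neq o$, all terms but $\pi^2x_u$ have valuation greater than $2+m$, so $\xi_u=0$. Thus $\xi_o\neq0$. In row $o$ the leading terms of $\Phi_o(x_o^\ell)$ and $\pi^2x_o$ must then cancel, which gives (a).

Suppose that $m\leq1/(\ell-1)$. Row $o$ gives $\val(x_o^\ell)\geq1+\ell m$. So $\xi_o=0$, and $\val(\pi x_o^\ell)>2+m$. Let $x_a$ be the part of $x$ indexed by arm $a$. The rows of that arm show that all entries of
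\begin{equation}\label{eq:arm}
D_ax_a^{(\ell^2)}+\pi T_ax_a^{(\ell)}-\pi^2x_a
\end{equation}
have valuation greater than $\min(\ell^2m,2+m)$.

Take $a$ with $\xi_a\neq0$. If $a=2$, then $T_a=0$. Hence $\ell^2m=2+m$ and $D_a\xi_a^{(\ell^2)}=\xi_a$. If $a$ is long, then $T_a$ is invertible modulo $\pi$. So the three vectors in \eqref{eq:arm} have valuations exactly $\ell^2m$, $1+\ell m$ and $2+m$. The least of these must occur twice, which leaves $m=1/(\ell-1)$ and $m=1/(\ell^2-\ell)$.

In the first case $\xi_a=T_a\xi_a^{(\ell)}$, and so $\xi_a=M_a\xi_a^{(\ell^2)}$. In the second case $\xi_a^{(\ell^2)}=-D_aT_a\xi_a^{(\ell)}$. Taking $\ell$-th roots gives $\xi_a^{(\ell)}=-D_aT_a^{(\ell)}\xi_a$. Therefore $\xi_a^{(\ell^2)}=D_aT_aD_aT_a^{(\ell)}\xi_a=\pm M_a\xi_a$. The three values of $m$ are distinct, which gives the assertions on supports.
\end{proof}

The subgroups $V^0_{\geq m}=\{x:m(x)\geq m\}\cup\{0\}$ form a $G_K$-stable filtration of $V^0$. The formal group law is addition up to terms of degree at least $2$. So reduction of $x/\pi^m$ embeds $V^0_{\geq m}/V^0_{>m}$ additively in $\overline k^{\,g}$.

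\subsection{Tamely ramified points}

\begin{lm}\label{lm:tame}
A non-zero point of $V^0$ which is fixed by wild inertia is of type \textup{(a)}.
\end{lm}

\begin{proof}
Let $x$ be such a point, and suppose that $m\leq1/(\ell-1)$. The coordinates of $x$ lie in $K^{\mathrm{nr}}(t)$, where $t=\pi^{1/e}$ and $\ell\nmid e$. Write $x=t^dx'$ with $d=em$.

Divide row $u$ by $t^{d\ell}$ and reduce modulo $t^{e+1}$. Since $t^{e+1}$ divides $\ell$, the result is an equation in $\overline k[t]/(t^{e+1})$. The terms coming from $R_u$ and $R'_u$ vanish. The term $t^{-d\ell}\Phi_u(t^{d\ell}x_u'^{\,\ell})$ becomes a polynomial in $t^\ell$. As $\ell\nmid e$, it does not contribute to the coefficient of $t^e$. That coefficient therefore gives
\begin{equation}\label{eq:tame}
\sum_wT_{uw}\,\xi_w^\ell=\delta\,\xi_u\qquad\text{for every vertex }u,
\end{equation}
where $\delta=1$ if $m=1/(\ell-1)$, and $\delta=0$ otherwise. Recall that $\xi_o=0$. After taking $\ell$-th roots, the case $u=o$ of \eqref{eq:tame} is a $k$-linear relation among the $\xi_{(a,1)}$. By Proposition~\ref{pr:cartier}, all its coefficients are non-zero.

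If $\delta=0$, then $T_a\xi_a^{(\ell)}=0$, so $\xi$ vanishes on the long arms. The relation shows that it also vanishes on arm $2$.

If $\delta=1$, we are in case (b). The map $z\mapsto z^{\ell^2}$ is a $k$-linear endomorphism of $\overline k$. By Proposition~\ref{pr:choice}, the element $\xi_{(a,1)}$ lies in its generalised eigenspace for $\mu_a^{-1}$. These eigenvalues are distinct, so the relation forces $\xi_{(a,1)}=0$ for each long arm. The equations \eqref{eq:tame} for $u=(a,1),(a,2),\dots$ then give successively $\xi_{(a,2)}=0$, $\xi_{(a,3)}=0$, and so on.

In both cases $\xi=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $P$ be the image of wild inertia. It is an $\ell$-group, so it acts trivially on the line $W$. By Lemma~\ref{lm:slopes}, the group $V^0_{\geq2/(\ell-1)}$ has at most $\ell$ elements. Lemma~\ref{lm:tame} now shows that
$$W=(V^0)^P=V^0_{\geq2/(\ell-1)}.$$
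So the graded pieces of $W^\perp/W$ are of types (b), (c) and (d).

Put $\varpi=\pi^{1/(\ell^3-\ell)}$. Choose an inertia element $\tau$ for which $\tau\varpi/\varpi$ reduces to a generator $z_0$ of $\F_\ell^\times$. It multiplies leading vectors by $z_0^{m(\ell^3-\ell)}$. This is $z_0^4$ in case (a), and $z_0^2$ in the other three cases. For large $i$, the element $\tau^{\ell^i}$ acts semisimply on $V$. It then acts on $W$, $W^\perp/W$, $V/W^\perp$ by the scalars $z_0^4,z_0^2,1$. Since $\ell>5$, Lemma~\ref{lm:heis} applies and proves 1.

The extension $K(\varpi)/K$ is totally ramified, so some Frobenius lift $\sigma$ fixes $\varpi$. It fixes $\Q_\ell((-\ell)^{1/(\ell-1)})$, which is the $\ell$-th cyclotomic extension of $\Q_\ell$. Hence $\chi(\sigma)=1$. On leading vectors $\sigma$ acts by $\xi\mapsto\xi^{(\ell^2)}$. In case (a) this is multiplication by $\alpha^{-2}$. On each of the other graded pieces it is the restriction of a matrix over $k$ whose eigenvalues are fourth roots of unity, by Lemma~\ref{lm:slopes} and Proposition~\ref{pr:choice}. So $\sigma^4-1$ is nilpotent on $W^\perp/W$, which proves 2.
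\end{proof}

\section{Proof of the main theorem}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f_\ell$ be as in Definition~\ref{def:F}, and let $f$ be as in the statement. The curve has genus $g$ by Proposition~\ref{pr:model}. Let $G$ be the image of $\overline\rho_{J,\ell}$. Embed $G_K$ in $G_\Q$, and take $W$ and $\sigma$ from Theorem~\ref{thm:local}. Then $G\supset H_W$.

Suppose that $G$ does not contain $\Sp(V)$. By Lemma~\ref{lm:group}, it stabilises a subspace $U$ with $W\subset U\subset W^\perp$. Theorem~\ref{thm:local} gives $\det(\sigma|U)=\alpha^{-2}\zeta$ with $\zeta^4=1$. On the other hand, write $\det U=\chi^j\psi$ as in Lemma~\ref{lm:det}. Since $\chi(\sigma)=1$ and $\sigma$ lifts $\Frob_\ell^2$, we have $\det(\sigma|U)=\psi(\Frob_\ell)^2$. Raise both expressions to the power $N_g/2$, which is divisible by $4$. We get $\alpha^{N_g}=1$ in $\F_\ell$, contrary to Lemma~\ref{lm:ord}.

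So $G\supset\Sp(V)$. As recalled in Section~\ref{sec:prelim}, this implies that $\rho_{J,\ell}$ is surjective.
\end{proof}

\begin{exmp}
Let $g=3$ and $\ell=17$, so that $(n_1,n_2,n_3,n_4)=(2,0,0,0)$. For $Q=x(x+1)(x^2+x+3)$, the curve $Y^2=Q(x)$ has $12$ points over $\F_{17}$. Thus $\alpha=6$, and $\alpha^{2520}=-1$. Take $S=X-3+3X^{-1}$, which has $j$-invariant $0$. Then $s_1=-4$ and $\beta=3$ in $\F_{17}$, and \eqref{eq:target} is solved by $r_{1,1}=1$, $r_{1,2}=-6$. With $e_1=0$ we obtain
$$f_{17}=x(x+1)(x^2+x+3)(x^2+3\cdot17\,x+3\cdot17^2)(x^2+18\cdot17^2x+108\cdot17^4).$$
Every integer polynomial $f$ of degree $8$ congruent to $f_{17}$ modulo $17^9$ gives a curve $y^2=f(x)$ with $17$-adic Galois image $\GSp_6(\Z_{17})$.
\end{exmp}

\section{Curves of genus $3$}\label{sec:three}

In this section $V=J[\ell]$ has dimension $6$, and $G$ is the image of $\overline\rho_{J,\ell}$. The notation of Sections~\ref{sec:local} and~\ref{sec:galois} is no longer in force. We use the following case of \cite[Theorem 1.1]{ADW}: if $\ell\geq5$, and $G$ is irreducible and contains a non-trivial transvection, then either $G\supset\Sp(V)$, or $G$ permutes three mutually orthogonal symplectic planes whose sum is $V$.

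The next lemma is a variant of an argument in \cite[\S3]{AAKRTV}.

\begin{lm}\label{lm:jac}
Let $q$ be an odd prime. Let $h\in\Z[X]$ be a monic irreducible cubic with three real roots in $(-2\sqrt q,2\sqrt q)$, with non-zero trace and with $q\nmid h(0)$. Put $P_h(X)=X^3h(X+q/X)$. Then some smooth genus $3$ curve over $\F_q$ has ordinary Jacobian with Frobenius polynomial $P_h(X)$ or $P_h(-X)$.
\end{lm}

\begin{proof}
The polynomial $P_h$ is an irreducible ordinary Weil polynomial. It defines an isogeny class of simple ordinary threefolds, which contains a principally polarised $A$ since the dimension is odd \cite[Theorem 1.2]{Howe}. Suppose that the polarised variety $A$ decomposes over $\overline\F_q$. As $A$ is simple, Frobenius permutes its indecomposable factors transitively. They are then three elliptic curves permuted cyclically, and Frobenius has trace zero, a contradiction. So $A$ is geometrically the Jacobian of a smooth curve \cite{OU}. By Serre's appendix to \cite{Lauter}, either $A$ or its quadratic twist is a Jacobian over $\F_q$.
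\end{proof}

\subsection{Proof of Theorem~\ref{thm:three}}

Note that $\ell\geq17$. Choose an integer $c$ with $0<|c|<\ell/2$ and $c^{1260}\not\equiv1\pmod\ell$. The cubic
$$h=X^3+X^2+bX+c$$
has a root in $\F_\ell$ for at most $\ell-1$ classes of $b$ modulo $\ell$. So we can choose $b\in(-3\ell,-2\ell]$ for which it is irreducible modulo $\ell$. Its signs at $-2\sqrt\ell,-\sqrt\ell,\sqrt\ell,2\sqrt\ell$ are $-,+,-,+$. Lemma~\ref{lm:jac}, with $q=\ell$, gives an ordinary curve $C_0/\F_\ell$.

Let $M=\Jac(C_0)[\ell](\overline\F_\ell)$. Up to a common sign, the eigenvalues $\alpha_1,\alpha_2,\alpha_3$ of Frobenius on $M$ are the roots of $h$ modulo $\ell$. So $M$ is irreducible. Also $\Sym^2M=M'\oplus M''$, where $M'$ and $M''$ are irreducible of dimension $3$, with eigenvalues $\alpha_i^2$ and $\alpha_i\alpha_j$ ($i<j$). These two modules are not isomorphic. Indeed, $\alpha_1^2=\alpha_2\alpha_3$ would give $\alpha_1^3\in\F_\ell$, and $h$ would have trace zero modulo $\ell$.

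We recall what we need from Serre--Tate theory \cite{Katz}. Let $R$ be the ring of Witt vectors of $\overline\F_\ell$. A principally polarised lift $\mathcal A/\Z_\ell$ of $\Jac(C_0)$ has a parameter $\mathbf q$, which is a symmetric pairing on the Tate module of $\Jac(C_0)(\overline\F_\ell)$ with values in $1+\ell R$. The reduction of $(\mathbf q-1)/\ell$ is a Frobenius-equivariant $\F_\ell$-linear map
$$\overline{\mathbf q}\colon\Sym^2M\longrightarrow\overline\F_\ell.$$
It determines, and is determined by, the lift modulo $\ell^2$. The module $\mathcal A[\ell]$ is an extension of $M$ by the Lagrangian subspace $L=\Hom(M,\boldsymbol\mu_\ell)$, and over $R[1/\ell]$ its class is the Kummer class of $\mathbf q$.

By Hilbert's Theorem 90, each of $M'$ and $M''$ has $\ell^3$ equivariant maps to $\overline\F_\ell$. A non-injective $\overline{\mathbf q}$ kills $M'$ or $M''$, so there are at most $2\ell^3$ of these. Now $C_0$ has $\ell^6$ deformations to $\Z/\ell^2\Z$ if it is a plane quartic, and $\ell^5$ hyperelliptic deformations if it is hyperelliptic. They are obtained by lifting its equation. By the local Torelli theorem \cite[\S2]{OS}, they give distinct deformations of the polarised Jacobian. As $\ell^5>2\ell^3$, one of them has injective $\overline{\mathbf q}$. Let $f_\ell$ be an equation for it, and let $f\equiv f_\ell\pmod{\ell^2}$ be of the same type.

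An element of $1+\ell R^\times$ is not an $\ell$-th power in $R[1/\ell]$, nor in $R[1/\ell](\boldsymbol\mu_\ell)$. By Kummer theory, $G$ therefore contains all of $\Hom(\Sym^2M,\boldsymbol\mu_\ell)$. This is the subgroup of $\Sp(V)$ acting trivially on $L$ and $V/L$, so $G$ contains the transvections along all vectors of $L$.

Let $U\neq0,V$ be $G$-stable. Each vector of $L$ lies in $U$ or in $U^\perp$, so $L\subset U$ or $U\subset L$. Since $L$ and $V/L$ are irreducible under the decomposition group, $U=L$. Then $\psi=\det(V/L)$ is a character of $G_\Q$, unramified at $\ell$, with $\psi(\Frob_\ell)=\pm c$.

Let $\tau$ be an inertia element at another prime. As in Lemma~\ref{lm:det}, its eigenvalues have orders $m$ with $\varphi(m)\leq6$, so $m=8$ or $m\mid1260$. If $m=8$ occurs, each primitive eighth root of unity occurs exactly once. The eigenvalues on $L$ are the inverses of those on $V/L$. So exactly two of these four roots occur on $V/L$, and their product is a fourth root of unity. In all cases $\psi(\tau)^{1260}=1$. Hence $\psi^{1260}=1$, contrary to the choice of $c$.

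Thus $G$ is irreducible. Suppose that it permutes three orthogonal planes with sum $V$. A transvection in $G$ fixes a non-zero vector of each plane, so it stabilises each plane, and its direction lies in one of them. Then $L$ is covered by three planes, which is impossible. So $G\supset\Sp(V)$. \hfill$\qed$

\subsection{Proof of Theorem~\ref{thm:two}}

Here nothing is known about the reduction at $\ell$. In place of Lemma~\ref{lm:det} we use a result of Larson and Vaintrob: the corollary in the introduction of \cite{LV} on number fields containing no CM field, applied to $\Q$ with $g=d=3$. It provides absolute constants $N$ and $\ell_0$ with the following property. If $\ell>\ell_0$ and $U\subset V$ is a $G_\Q$-stable subspace of dimension $3$, then $(\det U)^{2N}=\chi^{jN}$ for some $0\leq j\leq6$. We may assume that $\ell_0>84N+5$. Put
$$\Sigma=\{d\in\F_\ell^\times:d^{2N}=q^{jN}\text{ for some }0\leq j\leq6\}$$
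if $\ell>\ell_0$, and $\Sigma=\F_\ell^\times$ otherwise. In both cases $\Sigma=-\Sigma$.

\paragraph{The condition at $q$.}
Let $E$ be a cyclic cubic field of conductor $\mathfrak f=\mathfrak f(\ell)$ with $\OO_E/\ell=\F_{\ell^3}$. We claim that, if $c_0$ is large enough, some $\beta\in\OO_E$ has the following properties.
\begin{enumerate}
\item Its conjugates lie in $(-2\sqrt q,2\sqrt q)$, and its norm is prime to $q$.
\item Modulo $\ell$, it lies outside $\F_\ell$ and has non-zero trace.
\item No $\alpha\in\F_{\ell^3}^\times$ with norm in $\Sigma$ satisfies $\alpha+q/\alpha=\beta$.
\end{enumerate}

Suppose that $\ell>\ell_0$. The discriminant of $E$ is $\mathfrak f^2$. By Minkowski's theorem, some $\theta\in\OO_E$ with conjugates of size $O(\sqrt{\mathfrak f})$ is primitive in the rank two lattice $\OO_E/\Z$. In particular $\theta$ lies outside $\F_\ell$ modulo $\ell$. Let $\theta_1,\theta_2,\theta_3\in\F_{\ell^3}$ be its conjugates. For $d\in\Sigma$, consider the polynomial
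$$\prod(d-\alpha_1\alpha_2\alpha_3)\in\overline\F_\ell[t],$$
where each $\alpha_i$ runs over the two roots of $X^2-(\theta_i+t)X+q$. At $t=\infty$ these roots are asymptotic to $t$ and $q/t$. So the eight products have orders of growth $t^{\pm3}$ (once each) and $t^{\pm1}$ (three times each), and the polynomial has degree exactly $6$. Hence $\beta=\theta+t$ violates 3 for at most $6|\Sigma|\leq84N$ classes of $t$ modulo $\ell$. The trace excludes one more class modulo $\ell$, and the norm excludes at most three classes modulo $q$. Some integer $0\leq t\leq84N+4$ therefore works, once $q>c_0\mathfrak f$ with $c_0$ large.

Suppose that $\ell\leq\ell_0$. There are $\ell^3+1$ elements $\alpha\in\F_{\ell^6}$ with $\alpha^{\ell^3+1}=q$, and for each of them $\alpha+q/\alpha\in\F_{\ell^3}$. At most two of them lie in $\F_{\ell^3}$. At most $2\ell+2\ell^2$ of them make $\alpha+q/\alpha$ violate 2. So some class modulo $\ell$ satisfies 2 and 3. Lift it to $\OO_E$, and add one of $0,\ell,2\ell,3\ell$ to make the norm prime to $q$. Only finitely many $\ell$ and classes are involved, so 1 holds when $c_0$ is large. This proves the claim.

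Apply Lemma~\ref{lm:jac} to the minimal polynomial of $\beta$, and let $f_q$ lift an equation of the resulting curve. Properties 1--3 are invariant under $\beta\mapsto-\beta$, so we may ignore the twist.

\paragraph{The condition at $p$.}
According to the type of $f_q$, take
$$f_p=x^2-y^2+x^4+y^4+p\qquad\text{or}\qquad f_p=y^2-(x^2-p)m(x),$$
where $m$ is monic of degree $6$ and $xm(x)$ is separable modulo $p$. These are the special fibres used in \cite[\S2]{AAKRTV}: they are geometrically integral with a single node, at the origin. If $f\equiv f_p\pmod{p^2}$, then $p$ divides $f(0,0)$ exactly once, so the model is regular. By the Picard--Lefschetz formula, inertia at $p$ provides a non-trivial transvection in $G$ (cf.~\cite[\S4]{Zywina}).

\paragraph{The image.}
Let $\sigma\in G$ be a Frobenius element at $q$. The minimal polynomial of $\beta$ kills $\sigma+q\sigma^{-1}$. This makes $V$ a plane over $\F_{\ell^3}$, and every $\sigma$-stable subspace is an $\F_{\ell^3}$-subspace. A $G$-stable subspace $U\neq0,V$ would be a line over $\F_{\ell^3}$. On it $\sigma$ would act by some $\alpha$ with $\alpha+q/\alpha=\beta$ and with norm $\det(\sigma|U)\in\Sigma$, contrary to 3. So $G$ is irreducible.

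Moreover, $\sigma$ stabilises no subspace of dimension $2$ over $\F_\ell$. If $G$ permuted three planes with sum $V$, then $\sigma$ would permute them cyclically and have trace zero, contrary to 2. Hence $G\supset\Sp(V)$, and so $G=\GSp_6(\F_\ell)$.

\paragraph{The bound on $\mathfrak f(\ell)$.}
The argument is the classical one for least non-residues; compare \cite{AL}, where cyclic fields are used in this way under the Riemann hypothesis. The main theorem of \cite{OAI} states that no finite-order Hecke $L$-function over $\Q(\sqrt{-3})$ vanishes in $\mathrm{Re}\,s>7/8$.

Let $\eta$ be a cubic Hecke character attached to the extension $\Q(\sqrt{-3},\ell^{1/3})/\Q(\sqrt{-3})$. Its conductor has norm $O(\ell^2)$. Fix a smooth function $w\geq0$, not identically zero, with support in $[1/2,1]$. The explicit formula and the standard count of zeros \cite[Theorem 5.11, Proposition 5.7]{IK} give
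$$\sum_{\mathfrak a}\eta(\mathfrak a)\Lambda(\mathfrak a)\,w(\mathrm N\mathfrak a/x)\ll x^{7/8}\log\ell\qquad(x\geq2).$$
Proper prime powers, primes of degree two and primes dividing $3\ell$ contribute $O(\sqrt x\log x)$. If $\eta$ is trivial on all other primes of norm at most $x$, then for large $x$ the sum has absolute value $\gg x$, by the prime ideal theorem. This forces $x\ll(\log\ell)^8$. So there is a prime $r\equiv1\pmod3$, with $r\ll(\log\ell)^8$, modulo which $\ell$ is not a cube. Then $\ell$ is inert in the cubic field of conductor $r$, and $\mathfrak f(\ell)\leq r$. \hfill$\qed$

\end{document}
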